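\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\id}{{\bf 1}}
\newcommand{\ii}{{\sf i}}
\newcommand{\mma}{\otimes_A}
\newcommand{\mmg}{\otimes_{c_0}}
\newcommand{\mmp}{\otimes_p}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Extreme flatness of homogeneous modules over $c_0$:}
\centerline{\bf a short proof by coordinate-wise extension}

\vspace{1cm}

\centerline{\bf Introduction: the theorems and comments on their proof}

\bigskip
\noindent Which normed modules preserve isometries under the projective module tensor product?
For homogeneous modules over the algebra $c_0$ the answer was found by
A.~Ya.~Helemskii~\cite{he2}. The aim of this note is to prove his theorem by a much shorter
argument. We first recall the definitions.

Scalars are complex. Normed modules need not be complete, and they are contractive:
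$\|a\cdot x\|\le\|a\|\|x\|$. Our base algebras $A$ are commutative, so left and right modules are
not distinguished. We write $\mmp$ for the non-completed projective tensor product of normed spaces.
The space $X\mma Z$ is the quotient of $X\mmp Z$ by the closed linear span of the elements
$a\cdot x\otimes z-x\otimes a\cdot z$.

\medskip
{\bf Definition.} Let ${\cal K}$ be a class of normed $A$-modules. A normed module $Z$ is
{\it extremely flat with respect to ${\cal K}$} if $\ii\mma\id:X\mma Z\to Y\mma Z$ is an isometry
whenever $\ii:X\to Y$ is an isometric morphism with $X,Y\in{\cal K}$. It is {\it extremely injective
with respect to ${\cal K}$} if, for each such $\ii$, every bounded morphism $\varphi:X\to Z$ equals
$\psi\ii$ for some morphism $\psi:Y\to Z$ with $\|\psi\|=\|\varphi\|$.

\medskip
A normed space will be called just {\it flat} if, as a ${\mathbb C}$-module, it is extremely flat
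with respect to all normed spaces. The following result is classical~\cite[Thm.~1]{gro}.

\medskip
{\bf The Grothendieck Theorem.} {\it Every flat normed space is isometrically isomorphic to a dense
subspace of $L_1(\Omega,\mu)$ for some measure space $(\Omega,\mu)$.}

\medskip
(It is usually stated for Banach spaces. This makes no difference, since a space and its completion
are flat simultaneously; see Section 1.)

Extreme flatness of modules was introduced by Helemskii~\cite{he1} and developed by
Wittstock~\cite{wit}, in both cases over operator algebras and with the Arveson--Wittstock Theorem
in view. For later work on general Banach algebras see Nemesh~\cite{nem}.

\bigskip
Let now $A:=c_0$, and let ${\bf p}^n$ be its $n$-th unit vector. For an element $x$ of a module $X$
put $x_n:={\bf p}^n\cdot x$. These elements form the {\it $n$-th coordinate submodule} $X_n$, on
which $\xi\in c_0$ acts as the scalar $\xi_n$. The module $X$ is {\it essential} if the products
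$\xi\cdot x$ span a dense subspace.

\medskip
{\bf Definition.} A normed $c_0$-module is {\it homogeneous} if $\|x\|=\|y\|$ whenever
$\|x_n\|=\|y_n\|$ for all $n$. The class of homogeneous modules is denoted by ${\cal H}$, and that of
essential homogeneous modules by ${\cal H}_{es}$.

\medskip
Here are the main theorem of~\cite{he2} and its Hahn--Banach type corollary.

\medskip
{\bf Theorem I} (Helemskii). {\it A module $Z\in{\cal H}_{es}$ (respectively, $Z\in{\cal H}$) is
extremely flat with respect to ${\cal H}$ (respectively, ${\cal H}_{es}$) if and only if each $Z_n$
is isometrically isomorphic to a dense subspace of some $L_1(\Omega_n,\mu_n)$.}

\medskip
{\bf Theorem II} (Helemskii). {\it For $Z\in{\cal H}_{es}$ (respectively, $Z\in{\cal H}$), the dual
module $Z^*$ is extremely injective with respect to ${\cal H}$ (respectively, ${\cal H}_{es}$) if and
only if each $(Z^*)_n$ is isometrically isomorphic to some $L_\infty(\Omega_n,\mu_n)$.}

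\medskip
We obtain them from Theorem 2.1 below, which is a criterion for one fixed isometry and does not
mention $L_1$-spaces. It also yields the sharper forms of the two halves of Theorem I that are given
in~\cite[Prop.~3.3, Thm.~3.7]{he2}.

\bigskip
Let us compare the proofs. The substance of Theorem I is its `if' part. In~\cite{he2} the module
tensor product is first realized as a space of sequences. A representation of a tensor is then
rebuilt in one coordinate, by means of a partition of $\Omega_n$ and two systems of weights
(Lemma 3.4). There follow an induction over the coordinates (Lemma 3.5), a passage to completions
(Lemma 3.6) and a truncation argument (Theorem 3.7).

We work with bilinear functionals instead. {\it Extend a given functional in each coordinate
separately, in any way that preserves the norm of that coordinate, and add up the extensions.} The
sum automatically has the right norm. The reason is that homogeneity allows us to replace the
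coordinates of both arguments by vectors on which the {\it original} functional nearly attains its
coordinate norms. This is the estimate (2.1), and it takes the place of all the steps listed above.
The only theorem used in the `if' part is the classical Hahn--Banach Theorem.

The `only if' part is, as in~\cite{he2}, a quick reduction to the Grothendieck Theorem. The latter is
exactly the case of that part where $Z=Z_1$.

\medskip
The auxiliary facts of Section 1 are known; we prove them all and indicate their origin. That the
norm of a block diagonal map is governed by the norms of its blocks is a folklore principle. The
closest statement we know in the present setting is~\cite[Prop.~1.11]{he4}, from Helemskii's study of
projectivity. It concerns morphisms between two homogeneous modules whose norms are the same function
of the coordinate norms. What we add is the observation that this principle, in the form (2.1),
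settles the question of flatness. (Our comparisons refer to the text~\cite{he2}; we have not been
able to consult the subsequent journal paper~\cite{he3}, which deals with sequence algebras. For
these algebras see the final remark.)

\bigskip
\centerline{\bf 1. Preparatory facts}

\bigskip
We treat an isometric morphism $\ii:X\to Y$ as the inclusion of a submodule. A {\it form} is a bounded
bilinear functional. A form $f$ on $X\times Z$ is {\it balanced} if $f(a\cdot x,z)=f(x,a\cdot z)$ for
all $a,x,z$; for $A={\mathbb C}$ this is no restriction. By the definition of $X\mma Z$, bounded
functionals on this space are the same as balanced forms on $X\times Z$, and the norms agree.

We start with the standard duality (cf.~\cite{rie},~\cite[Prop.~1.1]{he2}).

\medskip
{\bf Proposition 1.1.} {\it For normed $A$-modules $X\subseteq Y$ and $Z$ the following are
equivalent:

(i) $\ii\mma\id:X\mma Z\to Y\mma Z$ is an isometry;

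(ii) every balanced form on $X\times Z$ extends to a balanced form on $Y\times Z$ of the same norm;

(iii) every bounded morphism $X\to Z^*$ extends to a morphism $Y\to Z^*$ of the same norm.}

\smallskip
$\tl$ The operator $T:=\ii\mma\id$ is contractive, and (ii) says that every bounded functional $f$ on
its domain is $gT$ for some $g$ with $\|g\|=\|f\|$. If $T$ is an isometry, this is the Hahn--Banach
Theorem. Conversely, assume (ii) and, given $u$, choose $f$ with $\|f\|\le1$ and $f(u)=\|u\|$. Then
$\|u\|=g(Tu)\le\|Tu\|$.

Finally, the formula $f(x,z)=[\varphi(x)](z)$ is a norm-preserving bijection between balanced forms
and bounded morphisms into $Z^*$. It turns (ii) into (iii). $\tr$

\medskip
A form extends by continuity, uniquely and with the same norm, when its second factor is completed.
So (ii) shows that {\it a normed space and a dense subspace of it are flat simultaneously.} Next comes
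the elementary converse of the Grothendieck Theorem, with its usual proof
(cf.~\cite[\S2.3]{rya}).

\medskip
{\bf Proposition 1.2.} {\it Every dense subspace of $L_1(\Omega,\mu)$ is flat.}

\smallskip
$\tl$ It suffices to treat one dense subspace, and we take the space $S$ of integrable step functions.
Let $E\subseteq F$ be normed spaces. Write $u\in E\otimes S$ as a finite sum
$\sum_ke_k\otimes\chi_k$, where $\chi_k$ are the indicators of disjoint sets $\Delta_k$ of finite
measure. Choose $h_k\in F^*$ with $\|h_k\|\le1$ and $h_k(e_k)=\|e_k\|$. The form
$g(y,s):=\sum_kh_k(y)\int_{\Delta_k}s\,d\mu$ on $F\times S$ has norm at most 1. Therefore
$$
\|u\|_{E\mmp S}\le\sum_k\|e_k\|\mu(\Delta_k)=g(u)\le\|u\|_{F\mmp S}.
$$
The opposite inequality always holds. $\tr$

\medskip
From now on $A=c_0$. We need one consequence of essentiality and one of homogeneity
(cf.~\cite[(1.2) and Prop.~3.2]{he2}).

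\medskip
{\bf Proposition 1.3.} {\it If $X$ or $Z$ is essential, then every balanced form $f$ on $X\times Z$
satisfies $f(x,z)=\sum_{n=1}^\infty f(x_n,z_n)$.}

\smallskip
$\tl$ Put $P^N:={\bf p}^1+\dots+{\bf p}^N$. Since $f$ is balanced and the ${\bf p}^n$ are idempotent,
$$
\sum_{n=1}^Nf(x_n,z_n)=f(P^N\cdot x,z)=f(x,P^N\cdot z).
$$
In an essential module $P^N\cdot w\to w$ for every $w$, because $\|P^N\|=1$ and $P^N\xi\to\xi$ for all
$\xi\in c_0$. Let $N\to\infty$. $\tr$

\medskip
{\bf Proposition 1.4.} {\it Let $Y$ be homogeneous and $y\in Y$. If $v_n\in Y_n$ and
$\|v_n\|\le\|y_n\|$ for $n=1,\dots,N$, then $\|v_1+\dots+v_N\|\le\|y\|$.}

\smallskip
$\tl$ Choose $\xi_n\in[0,1]$ with $\|v_n\|=\xi_n\|y_n\|$, and put
$\xi:=(\xi_1,\dots,\xi_N,0,0,\dots)$. The coordinates of $v_1+\dots+v_N$ and of $\xi\cdot y$ have the
same norms. Hence $\|v_1+\dots+v_N\|=\|\xi\cdot y\|\le\|y\|$. $\tr$

\bigskip
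\centerline{\bf 2. Extending forms coordinate by coordinate}

\bigskip
{\bf Theorem 2.1.} {\it For normed $c_0$-modules $X\subseteq Y$ and $Z$ consider the statements:

(a) $\ii\mmg\id:X\mmg Z\to Y\mmg Z$ is an isometry;

(b) for every $n$ the natural operator $X_n\mmp Z_n\to Y_n\mmp Z_n$ is an isometry.

\noindent Then (a) always implies (b). If $Y$ and $Z$ are homogeneous, and $X$ or $Z$ is essential,
then (b) implies (a).}

\smallskip
$\tl$ By Proposition 1.1, both statements are about norm-preserving extension of forms.

\smallskip
(a) $\Rightarrow$ (b). Let $h$ be a form on $X_n\times Z_n$. The form $(x,z)\mapsto h(x_n,z_n)$ on
$X\times Z$ is balanced, extends $h$ and has the same norm. Extend it to $Y\times Z$ with the same
norm, and restrict the result to $Y_n\times Z_n$.

\smallskip
(b) $\Rightarrow$ (a). Let $f$ be a balanced form on $X\times Z$, and let $f_n$ be its restriction to
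$X_n\times Z_n$. Take any extension $g_n$ of $f_n$ to $Y_n\times Z_n$ with $\|g_n\|=\|f_n\|$.

Fix $y\in Y$, $z\in Z$ and $N$. For $n=1,\dots,N$ let $v_n\in X_n$ and $w_n\in Z_n$ run,
independently of each other, over the balls $\|v_n\|\le\|y_n\|$ and $\|w_n\|\le\|z_n\|$. Put
$v:=v_1+\dots+v_N\in X$ and $w:=w_1+\dots+w_N\in Z$. Proposition 1.4, applied in $Y$ and in $Z$, gives
$\|v\|\le\|y\|$ and $\|w\|\le\|z\|$. Taking suprema over all these choices, we have
$$
\begin{aligned}
\sum_{n=1}^N|g_n(y_n,z_n)|&\le\sum_{n=1}^N\|f_n\|\|y_n\|\|z_n\|
=\sup\sum_{n=1}^N{\rm Re}\,f(v_n,w_n)\\
&=\sup\,{\rm Re}\,f(v,w)\le\|f\|\|y\|\|z\|.
\end{aligned}\eqno(2.1)
$$
Here the first equality is the definition of the norms $\|f_n\|$, and the second is
Proposition 1.3.

Consequently the series
$$
g(y,z):=\sum_{n=1}^\infty g_n(y_n,z_n)
$$
converges absolutely and defines a form on $Y\times Z$ with $\|g\|\le\|f\|$. This form is balanced,
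since $g(\xi\cdot y,z)$ and $g(y,\xi\cdot z)$ both equal $\sum_n\xi_ng_n(y_n,z_n)$. By
Proposition 1.3 it extends $f$, and hence $\|g\|=\|f\|$. $\tr$

\medskip
It remains to read off the theorems of the Introduction.

\medskip
{\bf Proof of Theorem I.} $\tl$ Suppose that each $Z_n$ is isometrically isomorphic to a dense subspace
of an $L_1$-space. By Proposition 1.2, (b) holds for all $X\subseteq Y$. Thus $\ii\mmg\id$ is an
isometry whenever the three modules are homogeneous and $X$ or $Z$ is essential. This covers both
cases of the `if' part.

Conversely, let $Z$ be any normed module that is extremely flat with respect to ${\cal H}_{es}$, the
smaller of the two classes. Fix $n$ and normed spaces $E\subseteq F$. The action
$\xi\cdot y:=\xi_ny$ makes them essential homogeneous modules with $E_n=E$ and $F_n=F$. Since (a)
implies (b), the operator $E\mmp Z_n\to F\mmp Z_n$ is an isometry. So $Z_n$ is flat, and the
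Grothendieck Theorem applies. $\tr$

\medskip
Theorem II is deduced in the same way as in~\cite{he2}.

\medskip
{\bf Proof of Theorem II.} $\tl$ By Proposition 1.1, $Z^*$ is extremely injective with respect to a
class exactly when $Z$ is extremely flat with respect to it. Restriction of functionals is an isometric
isomorphism $(Z^*)_n\to(Z_n)^*$; its inverse takes $h$ to $z\mapsto h(z_n)$. Now combine Theorem I with
the classical fact that the dual of a normed space is isometrically an $L_\infty$-space if and only if
the space itself is isometrically a dense subspace of an $L_1$-space. (The non-trivial half holds
because a commutative $C^*$-algebra that is a dual space has a unique Banach predual, and this predual
is an $L_1$-space; see~\cite[Thms.~III.1.18, III.3.5, Cor.~III.3.9]{tak}.) $\tr$

\medskip
{\bf Remark.} The same proof works over every {\it sequence algebra} in the sense of~\cite{he4}. This
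is a normed algebra of sequences with coordinate-wise operations, containing the finite sequences as a
dense subalgebra and such that $\|{\bf p}^n\|=1$. In that setting a module is called homogeneous if the
inequalities $\|x_n\|\le\|y_n\|$, for all $n$, imply $\|x\|\le\|y\|$. Proposition 1.4 then holds by
definition. Proposition 1.3 is needed only for homogeneous modules. On these the $P^N$ act as
contractions, and $P^N\cdot w\to w$ when $w$ is a sum of products with finite sequences; in the
essential case such $w$ are dense. Finally, the action $\xi\cdot y:=\xi_ny$ is contractive, since
$|\xi_n|=\|\xi{\bf p}^n\|\le\|\xi\|$. No other property of $c_0$ was used.

\begin{thebibliography}{99}

\bibitem{gro} A.~Grothendieck, Une caract\'erisation vectorielle-m\'etrique des espaces $L^1$,
{\it Canad. J. Math.} 7 (1955), 552--561.

\bibitem{he1} A.~Ya.~Helemskii, Extreme flatness of normed modules and Arveson--Wittstock type
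theorems, {\it J. Operator Theory} 64 (2010), 171--188.

\bibitem{he2} A.~Ya.~Helemskii, Extreme flatness and Hahn--Banach type theorems for normed modules
over $c_0$, arXiv:1005.0489 (2010).

\bibitem{he3} A.~Ya.~Helemskii, Metric version of flatness and Hahn--Banach type theorems for normed
modules over sequence algebras, {\it Studia Math.} 206 (2011), 135--160.

\bibitem{he4} A.~Ya.~Helemskii, Metric version of projectivity for normed modules over sequence
algebras, arXiv:1104.2463 (2011).

\bibitem{nem} N.~T.~Nemesh, The geometry of projective, injective, and flat Banach modules,
{\it J. Math. Sci.} 237 (2019), 445--459.

\bibitem{rie} M.~A.~Rieffel, Induced Banach representations of Banach algebras and locally compact
groups, {\it J. Funct. Anal.} 1 (1967), 443--491.

\bibitem{rya} R.~A.~Ryan, {\it Introduction to Tensor Products of Banach Spaces}, Springer, London,
2002.

\bibitem{tak} M.~Takesaki, {\it Theory of Operator Algebras I}, Springer, New York, 1979.

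\bibitem{wit} G.~Wittstock, Injectivity of the module tensor product of semi-Ruan modules,
{\it J. Operator Theory} 65 (2011), 87--113.

\end{thebibliography}

\end{document}
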